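\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{example}[theorem]{Example}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\gen{\mathrm{genus}}
\newcommand\Gal{\mathrm{Gal}}

\begin{document}

\title{A Short Proof of Hyde's Theorem on Rational Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An algebraic function can send a rational number to a rational number several times in a row. Under $F(x) = \sqrt{x}\,(1+\sqrt{x})^4$, for instance, every eighth power in $\QQ$ has three consecutive rational iterates. A fourth requires a rational point on the genus two curve $y^8 = w(1+w)^4$, so only finitely many starting points get that far.

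\begin{question}
Which algebraic functions have infinitely many long rational orbit segments?
\end{question}

A \emph{correspondence} $F : \PP^1 \rightsquigarrow \PP^1$ of degree $(d,e)$ is a reduced curve in $\PP^1 \times \PP^1$ whose first and second projections are finite of degrees $d$ and $e$. Its $n$th iterate is the curve $\cC_{F^n}$ obtained by normalizing
\[
    \{(p_0,\ldots,p_n) \in (\PP^1)^{n+1} : (p_{i-1},p_i) \in F \text{ for } 1 \leq i \leq n\}.
\]
The purpose of this paper is to give a short proof of the following answer to the question, due to Hyde \cite[Thm.~1.1]{Hyde}. Throughout, $\pi(w) := (w + w^{-1})/2$.

\begin{theorem}
\label{thm: main}
Let $K$ be a finitely generated field of characteristic zero, embedded in $\CC$. Let $F$ be a correspondence over $K$ of degree $(d,e)$ with $d, e \geq 2$ and with $\cC_{F^{12}}$ irreducible. Suppose that $\cC_{F^n}(K)$ is infinite for some $n \geq 12$. Transpose $F$ if necessary so that $d \leq e$. Then, after a change of coordinate on $\PP^1$ over $\CC$, the curve $F$ has one of the following parametrizations.
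\begin{enumerate}
    \item \emph{(Power type)} $w \mapsto (w^d, h(w))$, where $h = w^a s(w)^d$, the integer $a$ is prime to $d$, and $s$ is a nonzero rational function.
    \item \emph{(Chebyshev type)} $w \mapsto (\pi(w^d), \pi(h(w)))$, where $h = \pm w^a \big(s(w)/s(1/w)\big)^d$, the integer $a$ is prime to $d$, and $s$ is a nonzero polynomial.
    \item \emph{(Latt\`es type)} $z \mapsto (\Theta(z), \Theta(\lambda z + b))$. Here $\Theta : \CC \to \CC/\Gamma \cong \PP^1$ is the quotient by a group $\Gamma$ of affine maps whose translations form a lattice $\Lambda$ of finite index in $\Gamma$, and $\lambda\Lambda$ is commensurable with $\Lambda$.
\end{enumerate}
\end{theorem}

We call these correspondences \emph{exceptional}. In (2) the parametrization factors through $t = \pi(w)$, and its first coordinate is the Chebyshev polynomial $T_d(t)$. In (3) one may take for $\Theta$ one of the Weierstrass functions $\wp, \wp', \wp^2, \wp^3$. These are the three families of \cite{Hyde}. The conclusion above is sharper when $d = 2$, where the classification in \cite{Hyde} involves the sixteenth iterate and describes $F^2$ instead of $F$. Theorem \ref{thm: iterates} adds the irreducibility and genus of the iterates in each family.

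The arithmetic hypothesis needs a comment. Hyde asks for infinitely many $p \in \PP^1(K)$ such that the set $F^n(p)$ of endpoints of paths from $p$ contains a $K$-rational point, and he identifies $\cC_{F^n}$ with the normalization of its image under $(p_0,p_n)$. Under that identification his hypothesis is equivalent to ours, since a normalization is an isomorphism outside a finite set. His proof begins with this translation. The identification is valid when $\gcd(d,e) = 1$, for example, but not always, and without it the statement about endpoints is false (Example \ref{ex: endpoints}). We therefore state the hypothesis on $\cC_{F^n}$ itself.

Here is the idea of the proof. Let $M_k$ be the function field of the Galois closure of the first projection $\cC_{F^k} \to \PP^1$. Faltings's theorem and a count of branch points show that $M_5$ has genus at most one. Shifting a path by one step gives a second embedding of $M_4$ in $M_5$, besides the inclusion, and $F$ can be read off by comparing the two. In genus one they differ by an affine map, which gives (3). In genus zero the Galois group is cyclic or dihedral, and Kummer theory gives (1) or (2).

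\subsection{Related work}

The only earlier proof known to us is Hyde's. From it we keep the use of Faltings's theorem, the view of $\cC_{F^{12}}$ as a fiber product of a short iterate with a long one, and the division into cases by the Galois closure of the short one. Hyde then tabulates the ramification types of all maps with Galois closure of genus at most one. He recovers the second projection of $F$ from its ramification, using Abhyankar's lemma and Fried's theorem on reducible fiber products. The comparison of the two embeddings replaces all of these steps. The use of an invertible ideal in Theorem \ref{thm: iterates}(2) is Hyde's idea.

The method of Proposition \ref{prop: low genus} is due to Pakovich \cite{Pak18, Pak22}, who bounds the genus of a fiber product by applying Hurwitz's bound to Galois closures. Hyde uses a related estimate from his work with Zieve. Our only changes to Pakovich's argument are to count branch points one step at a time and to use the better constant for $2$-groups, which lets us reach the fifth iterate. See \cite{Pak20} for the same method applied to orbits of rational functions. The shift is a standard device of difference algebra. The curves $\cC_{F^n}$ are also studied as recursive towers \cite{HP}, where total ramification is a familiar test for irreducibility.

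\section{Foundations}

This section collects the classical facts we need. Function fields have transcendence degree one over $\CC$.

\subsection{Riemann--Hurwitz}

For a finite extension $M/L$ of function fields, put
\[
    \kappa(M/L) := \frac{2\,\gen(M) - 2}{[M:L]}.
\]
By the Riemann--Hurwitz formula, neither $\gen(M)$ nor $\kappa(M/L)$ decreases when $M$ is enlarged. If $M/L$ is Galois and has $r$ branch points, with ramification indices $m_1 \leq \cdots \leq m_r$, then
\begin{equation}
\label{eqn: RH}
    \kappa(M/L) = 2\,\gen(L) - 2 + \sum_{i=1}^r \Big(1 - \frac{1}{m_i}\Big).
\end{equation}
Recall also that an extension and its Galois closure have the same branch points.

\begin{lemma}[Hurwitz]
\label{lemma: hurwitz}
If $M/\CC(x)$ is Galois and $\gen(M) \geq 2$, then $\kappa(M/\CC(x)) \geq 1/42$. If moreover the Galois group is a $2$-group, then $\kappa(M/\CC(x)) \geq 1/8$.
\end{lemma}

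\begin{proof}
The quantity \eqref{eqn: RH} is positive, so $r \geq 3$, and it is at least $1/6$ if $r \geq 4$. If $r = 3$, then $(m_1,m_2,m_3)$ is termwise at least one of $(2,3,7)$, $(2,4,5)$, $(3,3,4)$. If the $m_i$ are powers of $2$, it is termwise at least $(2,4,8)$ or $(4,4,4)$.
\end{proof}

\subsection{Galois maps}

We use three textbook results; see \cite[Ch.~III]{Miranda} for the first two and \cite[Ch.~VI, \S 8]{Lang} for the third.
\begin{enumerate}
    \item[(A)] A finite group of M\"obius transformations other than $A_4, S_4, A_5$ is, in a suitable coordinate $z$, either a group of rotations $R = \{z \mapsto \zeta z : \zeta^N = 1\}$ or the dihedral group generated by $R$ and $z \mapsto 1/z$. In particular this holds if its order is divisible by $d^4$ for some $d \geq 2$.
    \item[(B)] A nonconstant map between genus one curves is unramified and lifts to an affine map of their universal covers $\CC$. At most six automorphisms of a genus one curve fix a given point.
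    \item[(C)] (Kummer theory) For $h \in \CC(w)^\times$, we have $\CC(w, h^{1/k}) = \CC(w^{1/k})$ if and only if $h = w^a s^k$ with $\gcd(a,k) = 1$ and $s \in \CC(w)$.
\end{enumerate}

\section{Correspondences}

\subsection{The shift}

Let $F$ be an irreducible correspondence over $\CC$ of degree $(d,e)$. Let $\Omega$ be an algebraic closure of the rational function field $\CC(x_0)$, and choose $x_1 \in \Omega$ with $(x_0,x_1) \in F$. Since $\Omega$ is also an algebraic closure of $\CC(x_1)$, it has a $\CC$-automorphism $\sigma$ with $\sigma x_0 = x_1$. We call $\sigma$ the \textbf{shift}, and put
\[
    x_i := \sigma^i x_0, \qquad L_n := \CC(x_0,\ldots,x_n), \qquad M_n := \text{the Galois closure of } L_n/L_0 \text{ in } \Omega.
\]
A change of coordinate on $\PP^1$ applies one M\"obius transformation to all the $x_i$ and leaves these fields unchanged.

The field $L_n$ is the function field of a component of $\cC_{F^n}$, and $[L_{i+1}:L_i] \leq d$. Thus $\cC_{F^n}$ is irreducible if and only if $[L_{i+1}:L_i] = d$ for all $i < n$. In that case $[L_n : \sigma^n L_0] = e^n$.

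\begin{lemma}
\label{lemma: shift}
If $\cC_{F^{j+k}}$ is irreducible, then the Galois closure of $L_{j+k}/L_j$ is the compositum $L_j \cdot \sigma^j M_k$. In particular, $\sigma^j M_k \subseteq M_{j+k}$.
\end{lemma}

\begin{proof}
Let $\theta$ generate $L_k$ over $L_0$, with minimal polynomial $P$. Then $\sigma^j\theta$ generates $L_{j+k} = L_j \cdot \sigma^j L_k$ over $L_j$. This extension has degree $d^k = \deg P$, so the minimal polynomial of $\sigma^j \theta$ over $L_j$ is $\sigma^j P$. Its splitting field is $L_j \cdot \sigma^j M_k$.
\end{proof}

\subsection{Low-genus iterates}

\begin{proposition}
\label{prop: low genus}
Suppose that $2 \leq d \leq e$ and that $\cC_{F^{12}}$ is irreducible of genus at most one. Then $\gen(M_5) \leq 1$.
\end{proposition}

\begin{proof}
Let $M$ be the Galois closure of $L_{12}/L_7$. It contains $\sigma^7 M_5$ by Lemma \ref{lemma: shift}, so
\[
    \kappa(M/L_7) = e^7 \kappa(M/\sigma^7 L_0) \geq e^7 \kappa(M_5/L_0).
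\]
We claim that $\kappa(M/L_7) \leq 10(d-1)$. If $L_7$ has genus one, then $L_{12}/L_7$ is unramified and $\kappa(M/L_7) = 0$. Suppose $L_7$ has genus zero. By Riemann--Hurwitz, each of the five steps from $L_7$ to $L_{12}$ has at most $2d-2$ branch points, except that a step where the genus rises may have $2d$. The genus rises at most once. Hence $M/L_7$ has at most $10(d-1) + 2$ branch points, and the claim follows from \eqref{eqn: RH}.

Now suppose that $\gen(M_5) \geq 2$. Lemma \ref{lemma: hurwitz} gives $d^7 \leq 420(d-1)$, which forces $d = 2$. But then $L_5/L_0$ is a tower of quadratic extensions, so $\Gal(M_5/L_0)$ is a $2$-group. The same lemma gives $2^7/8 \leq 10$, which is false.
\end{proof}

\section{Exceptional correspondences}

In the next two propositions we assume that $d \geq 2$ and that $\cC_{F^5}$ is irreducible.

\subsection{Galois closure of genus zero}

\begin{proposition}
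\label{prop: genus zero}
If $\gen(M_5) = 0$, then $F$ has power or Chebyshev type.
\end{proposition}

\begin{proof}
Let $G := \Gal(M_5/L_0)$ and $H_i := \Gal(M_5/L_i)$, so that $[G:H_i] = d^i$ for $i \leq 5$. By (A), we have $M_5 = \CC(z)$ with $G$ cyclic or dihedral. Let $R \subseteq G$ be the group of rotations and $N$ its order. When $d^i$ divides $N$, put $w_i := z^{N/d^i}$. This generates the fixed field of the subgroup of index $d^i$ in $R$.

Suppose that $G = R$. Then $L_i = \CC(w_i)$. Choose the coordinate on $\PP^1$ so that $x_0 = w_0 = w_1^d$, and write $x_1 = h(w_1)$. We have
\[
    \CC(w_1^{1/d}) = L_2 = L_1 \cdot \sigma L_1 = \CC\big(w_1, h(w_1)^{1/d}\big),
\]
so $F$ has power type by (C).

Suppose that $G$ is dihedral. We first show that $H_3 \not\subseteq R$. Otherwise, let $j \in \{1,2,3\}$ be least with $H_j \subseteq R$. Subgroups of $R$ are normal in $G$, so $L_{j+1}/L_{j-1}$ is Galois. Its group $H_{j-1}/H_{j+1}$ is generated by involutions and has order $d^2 > 2$, so it is not cyclic. The extension $L_{j+2}/L_j$ is a base change of $\sigma L_{j+1}/\sigma L_{j-1}$ of the same degree, so it has the same group. But its group $H_j/H_{j+2}$ is cyclic, a contradiction.

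After rescaling $z$ we may therefore assume that $H_3$ contains $z \mapsto 1/z$. For $i \leq 3$ the group $H_i \cap R$ has index $d^i$ in $R$, and $L_i = \CC(\pi(w_i))$. Choose the coordinate on $\PP^1$ so that $x_0 = \pi(w_0) = \pi(w_1^d)$.

The extensions $\CC(w_2)/L_0$ and $\CC(w_3)/L_1$ are dihedral of degree $2d^2 \geq 8$. No reflection generates a normal subgroup of such a group, so these are the Galois closures of $L_2/L_0$ and $L_3/L_1$. Lemma \ref{lemma: shift} gives
\begin{equation}
\label{eqn: dihedral}
    \CC(w_3) = L_1(\sigma w_2).
\end{equation}
Restriction from $\Gal(\CC(w_3)/L_1)$ to $\Gal(\CC(\sigma w_2)/\sigma L_0)$ is thus injective, and is an isomorphism because the orders agree. Each group has a unique cyclic subgroup of index two. In the first group this subgroup fixes $w_1$ and the other elements invert $w_1$. In the second the same is true of $\sigma w_0$. Hence
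\[
    \sigma w_0 = h(w_1) \quad \text{for some } h \in \CC(w) \text{ with } h(1/w) = 1/h(w),
\]
and $x_1 = \pi(h(w_1))$.

Now \eqref{eqn: dihedral} says that $\CC(w_1^{1/d^2}) = \CC(w_1, h(w_1)^{1/d^2})$. By (C), the order of $h$ at $0$ is prime to $d$, and its zeros in $\CC^\times$, with multiplicity, are those of $s^d$ for some polynomial $s$. Its poles in $\CC^\times$ are the reciprocals of these zeros. So $h = c\,w^a (s(w)/s(1/w))^d$ with $a$ prime to $d$, and $c^2 = h(w)h(1/w) = 1$. Thus $F$ has Chebyshev type.
\end{proof}

\subsection{Galois closure of genus one}

\begin{proposition}
\label{prop: genus one}
If $\gen(M_5) = 1$, then $F$ has Latt\`es type.
\end{proposition}

\begin{proof}
If $M_4$ had genus zero, then by (A) the group $\Gal(M_4/L_0)$ would contain at least $d^4/2 \geq 8$ rotations with a common fixed point. Then $M_5/L_0$ would have a ramification index of at least $8$, contrary to (B). So $M_4$ and $M_5$ are the function fields of genus one curves $E_4$ and $E_5$.

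Uniformize $E_5$ by $\CC$, and uniformize $E_4$ by composing with the unramified map given by $M_4 \subseteq M_5$. The lifts to $\CC$ of the elements of $\Gal(M_4/L_0)$ form a group $\Gamma$ of affine maps, and $x_0 = \Theta(z)$ is the quotient by $\Gamma$. The translations in $\Gamma$ form a lattice $\Lambda$ of finite index.

By Lemma \ref{lemma: shift}, the shift embeds $M_4$ in $M_5$. This gives a second map $E_5 \to E_4$, which lifts to some $z \mapsto \lambda z + b$. Therefore $x_1 = \sigma x_0 = \Theta(\lambda z + b)$. Both the period lattice of $E_5$ and its multiple by $\lambda$ lie in $\Lambda$, so $\lambda\Lambda$ is commensurable with $\Lambda$.
\end{proof}

\subsection{Rational orbits}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The projection $\cC_{F^n} \to \cC_{F^{12}}$ is finite and defined over $K$, so $\cC_{F^{12}}(K)$ is infinite. In particular the smooth irreducible curve $\cC_{F^{12}}$ is geometrically irreducible. Faltings's theorem \cite[Thm.~3]{Faltings} states that a curve of genus at least two has finitely many points over a finitely generated field of characteristic zero. So $\gen(\cC_{F^{12}}) \leq 1$. Transposing $F$ reverses paths and does not change this curve. Proposition \ref{prop: low genus} gives $\gen(M_5) \leq 1$, and Propositions \ref{prop: genus zero} and \ref{prop: genus one} finish the proof.
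\end{proof}

The next example shows that rational endpoints alone do not suffice.

\begin{example}
\label{ex: endpoints}
Let $\zeta$ be a primitive $13$th root of unity, let $K = \QQ(\zeta)$, and let $F$ be the curve $y^4 + 1 = \zeta(x^4+1)$. Then $\cC_{F^{12}}$ is given by $x_i^4 = \zeta^i(x_0^4+1) - 1$ for $1 \leq i \leq 12$. The right sides are squarefree and pairwise coprime, so this curve is irreducible by Kummer theory. Moreover $p \in F^{13}(p)$ for every $p \in \PP^1(K)$. Yet $F$ is a smooth quartic of genus three, so it is not exceptional, either in our sense or in that of \cite{Hyde}.
\end{example}

\subsection{Iterates of exceptional correspondences}

We close with the properties of the three families that accompany the list in \cite{Hyde}. They were not needed above. Following Hyde, call $F$ \textbf{stable} if every $\cC_{F^n}$ is irreducible.

\begin{theorem}
\label{thm: iterates}
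\leavevmode
\begin{enumerate}
    \item Let $F$ have power or Chebyshev type. Let $m \in \{2, 3, \ldots, \infty\}$ be the supremum of the integers $k$ such that $d^{k-1}$ divides the order of every zero and pole of $h$ in $\CC^\times$. Then $F$ is stable. The curve $\cC_{F^n}$ has genus zero for $n \leq m$ and genus greater than one for $n > m$, except that $\cC_{F^3}$ may have genus one when $d = m = 2$.
    \item Let $F$ have Latt\`es type, with $\cC_{F^3}$ irreducible. Then $F$ is stable and every $\cC_{F^n}$ has genus zero. The projections $f, g : \cC_F \to \PP^1$ satisfy $f\pi_1 = \pi_0\psi$ and $g\pi_1 = \pi_0\phi$, where $\pi_0 : E_0 \to \PP^1$ and $\pi_1 : E_1 \to \cC_F$ are cyclic quotients of genus one curves and $\psi, \phi : E_1 \to E_0$ are finite maps.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) First let $F$ have power type. Extend the order of vanishing at $x_0 = 0$ to a valuation $v$ on $\Omega$. The orders of $h$ at $0$ and $\infty$ are prime to $d$, so by induction $d^n v(x_n)$ is an integer prime to $d$. Hence $L_n/L_0$ is totally ramified of degree $d^n$ at $v$, and $F$ is stable.

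Write $L_1 = \CC(w)$ with $x_0 = w^d$ and $x_1 = h(w)$. If $L_n = \CC(x_0^{1/d^n})$, then
\[
    L_{n+1} = L_1 \cdot \sigma L_n = \CC\big(w, h(w)^{1/d^n}\big),
\]
and for $n < m$ this is $\CC(x_0^{1/d^{n+1}})$ by (C). So $\cC_{F^n}$ has genus zero for $n \leq m$. If $m$ is finite, then $\cC_{F^{m+1}}$ is the cover $y^{d^m} = h(w)$ of the $w$-line. It is totally ramified over $0$ and $\infty$. It has $r \geq 1$ other branch points, each contributing at least $d^m/2$ to the Riemann--Hurwitz formula. Its genus is therefore at least $rd^m/4$.

Now let $F$ have Chebyshev type. Let $\widetilde F$ be the correspondence of power type with the same $h$, with generic path $u_0, u_1, \ldots$ and valuation $v$. We may take $x_i = \pi(u_i)$. Then $v(x_i) = -|v(u_i)|$, so again $L_n/L_0$ is totally ramified of degree $d^n$ and $F$ is stable. Comparing degrees, $\cC_{F^n}$ is the quotient of $\cC_{\widetilde F^n}$ by the involution that inverts every $u_i$. It has genus zero for $n \leq m$.

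On $y^{d^m} = h(w)$ this involution is $(w,y) \mapsto (1/w, c/y)$ for a constant $c$. Since $h(\pm 1)^2 = 1$, the cover is unramified over $w = \pm 1$. So the involution has at most four fixed points, and the branch points in $\CC^\times$ come in reciprocal pairs, whence $r \geq 2$. Riemann--Hurwitz gives $\gen(\cC_{F^{m+1}}) \geq (d^m-2)/4$.

For both types, then, $\gen(\cC_{F^{m+1}}) > 1$ unless $d = m = 2$. In that case $\gen(\cC_{F^3}) \geq 1$ and $L_4/L_3$ is ramified, so $\gen(\cC_{F^4}) > 1$.

(2) Put $\ell(z) := \lambda z + b$ and take $x_i = \Theta(\ell^i(z))$. The subgroup of $\Gamma$ fixing $x_0, \ldots, x_n$ and its lattice of translations are
\[
    \Gamma_n := \bigcap_{i=0}^n \ell^{-i}\Gamma\ell^i, \qquad \Lambda_n := \bigcap_{i=0}^n \lambda^{-i}\Lambda.
\]
By Galois theory $L_n$ is the function field of $\CC/\Gamma_n$. Thus $[\Gamma : \Gamma_n] \leq d^n$, with equality exactly when $\cC_{F^n}$ is irreducible. The subgroups $\Gamma_n$ and $\ell\Gamma_n\ell^{-1}$ of $\Gamma_{n-1}$ meet in $\ell\Gamma_{n+1}\ell^{-1}$, and likewise for the lattices. Counting cosets gives
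\begin{align}
    [\Gamma_n : \Gamma_{n+1}] = [\Gamma_{n-1} : \Gamma_n] &\iff \Gamma_{n-1} = (\ell\Gamma_n\ell^{-1})\Gamma_n, \label{eqn: groups}\\
    [\Lambda_n : \Lambda_{n+1}] = [\Lambda_{n-1} : \Lambda_n] &\iff \Lambda_{n-1} = J\Lambda_n, \quad \text{where } J := \ZZ + \ZZ\lambda. \label{eqn: lattices}
\end{align}
Since $\cC_{F^3}$ is irreducible, both sides of \eqref{eqn: groups} hold for $n = 1, 2$. Conjugation preserves linear parts, so $\Gamma_0, \Gamma_1, \Gamma_2$ have the same group of linear parts. Hence $[\Lambda_0:\Lambda_1] = [\Lambda_1:\Lambda_2] = d$, and \eqref{eqn: lattices} gives $\Lambda = J\Lambda_1$.

As $\lambda$ preserves $\QQ\Lambda$, it is rational or imaginary quadratic. In either case $J$ is an invertible fractional ideal of some ring $\cO$. In the first take $\cO = \ZZ$. In the second write $A\lambda^2 + B\lambda + C = 0$ with coprime integers $A, B, C$ and take $\cO = \ZZ[A\lambda]$; then $\cO J = J$ and $AJ\bar J = \cO$. Now $\Lambda = J\Lambda_1$ is an $\cO$-module, so
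\[
    \Lambda_n = \{z : J^n z \subseteq \Lambda\} = J^{-n}\Lambda.
\]
By \eqref{eqn: lattices}, $[\Lambda:\Lambda_n] = d^n$ for all $n$. It follows that $[\Gamma:\Gamma_n] = d^n$ and that $\Gamma_n$ has the same linear parts as $\Gamma$. These are not all trivial, so $\cC_{F^n} = \CC/\Gamma_n$ is irreducible of genus zero. For the last assertion take $E_i = \CC/\Lambda_i$, with $\psi$ and $\phi$ induced by the identity and by $\ell$.
\end{proof}

In \cite{Hyde}, a correspondence with $2 \leq d \leq e$ is called exceptional when $\cC_{F^2}$ is irreducible of genus zero and $\gen(M_2) \leq 1$. By Theorem \ref{thm: iterates} and Proposition \ref{prop: low genus}, every $F$ satisfying the hypotheses of Theorem \ref{thm: main} is exceptional in that sense as well.

\end{document}
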